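\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Hfin}{\cH_{\mathrm{fin}}}
\newcommand{\intL}{\int_{-L/2}^{L/2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Non-Equilibrium Recipe for Inhomogeneous Conformal Field Theory from Commutation Relations}
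\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Moosavi's recipe for 1+1-dimensional conformal field theory (CFT) with a position-dependent velocity $v(x)$. The recipe expresses correlation functions in a state with inverse-temperature and chemical-potential profiles $\beta(x)$ and $\mu(x)$ as correlation functions in a homogeneous Gibbs state. Its original proof rests on the integration of the Virasoro and current algebras to projective group representations, together with the adjoint action of these representations. We use neither. Instead, we solve one Heisenberg equation along an explicit path, consisting of the physical time evolution followed by a linear interpolation. The argument covers the energy-momentum tensor, the $\mathrm{U}(1)$ current, and all primary fields. Besides textbook analysis, it needs only the commutation relations, unitarity, and positivity of the energy.
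\end{abstract}


\section{Introduction}
\label{Sec:Intro}

Gapless quantum systems in one dimension whose parameters vary slowly in space are often modeled by a conformal field theory (CFT) in which the velocity depends on position, see, e.g., \cite{DSVC, Moo}. On a circle of length $L$, the dynamics is then generated by
\begin{equation}
\label{H}
H = \intL \dd x\, v(x) \bigl[ T_{+}(x) + T_{-}(x) \bigr],
\end{equation}
with $T_{\pm}$ the chiral components of the energy-momentum tensor. To drive heat and charge through the system, one prepares it in the state proportional to $\ee^{-G}$, where
\begin{equation}
\label{G}
G = \sum_{r=\pm} \intL \dd x\, \beta(x) \bigl[ v(x) T_{r}(x) - \mu(x) J_{r}(x) \bigr]
\end{equation}
and $J_{\pm}$ are the chiral components of a $\mathrm{U}(1)$ current. Throughout, $v > 0$, $\beta > 0$, and $\mu$ are arbitrary real, smooth, $L$-periodic functions.

Moosavi \cite[Proposition~3.1]{Moo} showed that the time-dependent correlation functions in this state equal those of explicitly transformed fields in a homogeneous Gibbs state. This recipe extends the one of Gaw\k{e}dzki, Langmann, and Moosavi \cite{GLM} for constant $v$, and it underlies the exact results on transport in \cite{Moo}. Our purpose is to prove it directly from the commutation relations.


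\subsection{Group representations versus a single path}

The derivations in \cite{GLM, Moo}, like the related one in \cite{GaKo}, start from projective unitary representations of the diffeomorphisms of the circle and, when there is a current, of the gauge transformations. Their existence is a theorem of Goodman and Wallach \cite{GoWa1, GoWa2}. In the shorter proof of Toledano Laredo \cite{ToLa}, one solves a Schr\"odinger equation along each path in the group, shows that the solution depends smoothly on the path, and deduces from a flatness argument that only the endpoint matters, up to a phase. One must then still determine how the representation acts on $T_{\pm}$, which Fewster and Hollands \cite{FeHo} do by identifying its multiplier with the Bott cocycle. With these results as input, the proof in \cite{Moo} conjugates $H$ and $G$ separately to homogeneous operators.

Our starting point is that the recipe never compares two paths. Any one unitary operator with the right action on the fields will do, since it drops out of the trace. We therefore fix one path and check by differentiation that the transformed fields solve the Heisenberg equation along it. Smooth dependence on the path, path independence, the group law, and the group cocycles all disappear from the proof. The same differentiation gives the physical time evolution, so that $H$ need not be flattened, and the composition and inversion rules for the Schwarzian derivative are not needed either. The only analysis left is to solve one linear Schr\"odinger equation, which we do with an energy cutoff.


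\subsection{Summary and relation to earlier work}

The outcome is a complete proof of the recipe in three short lemmas, with no theorem on infinite-dimensional groups behind them. The statement is due to \cite{Moo}, and the idea of flattening $G$ by a conjugation under the trace is due to \cite{GLM}. Our tools also have precedents. The energy bound in Lemma~\ref{Lemma:Bound} goes back to \cite{GoWa1, GoWa2}, see also \cite{BSM, CaWe}, and we include its standard recursive proof. Lemma~\ref{Lemma:Propagator} is of the type obtained in \cite{ToLa} from Nelson's commutator theorem and product integrals; we use instead the familiar method of regularizing the generator, cf.\ \cite{MaRo}. Linear interpolation is Moser's device for volume forms \cite{Mos}, and solving Heisenberg equations along characteristics is common practice for driven CFTs, see, e.g., \cite{MNZ}.

The closest rigorous argument we know of is in a remark of Carpi, Del Vecchio, Iovieno, and Tanimoto \cite{CDIT}. Following \cite{CKL}, they obtain the transformation law of the energy-momentum tensor under one-parameter groups directly from energy bounds. To reach a general diffeomorphism in that way, one needs to know that flows generate the diffeomorphism group, which is deduced from the simplicity of that group. Letting the generator vary along a linear interpolation avoids this theorem as well, and it treats gauge transformations and primary fields in the same step.


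\subsection{Organization of the paper}

Our assumptions are listed in Sect.~\ref{Sec:Pre}, and the recipe is formulated in Sect.~\ref{Sec:Recipe}. The whole proof is in Sect.~\ref{Sec:Tools}. We close with a few comments in Sect.~\ref{Sec:Conclusion}.


\section{Prerequisites}
\label{Sec:Pre}


\subsection{Energy-momentum tensor and current}

Let $\cH$ be a Hilbert space with a dense subspace $\Hfin$ carrying two commuting sets of modes $L^{\pm}_{n}$, $J^{\pm}_{n}$ ($n \in \mathbb{Z}$). Each set satisfies
\begin{equation}
\label{modes}
\begin{gathered}
{}[L_{n}, L_{m}] = (n-m) L_{n+m} + \frac{c}{12} (n^3 - n) \delta_{n+m,0}, \\
[L_{n}, J_{m}] = -m J_{n+m},
\qquad
[J_{n}, J_{m}] = \kappa n \delta_{n+m,0}.
\end{gathered}
\end{equation}
We assume that $L_{n}^{\dagger} = L_{-n}$ and $J_{n}^{\dagger} = J_{-n}$ on $\Hfin$, and that $\Hfin$ is spanned by joint eigenvectors of $L^{\pm}_{0}$ with non-negative eigenvalues. This holds for any direct sum of unitary highest-weight representations, which is the setting of \cite{Moo}. The fields are
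\begin{equation}
T_{\pm}(x) = \frac{2\pi}{L^2} \sum_{n} \ee^{\pm 2\pi \ii n x/L} \Bigl( L^{\pm}_{n} - \frac{c}{24} \delta_{n,0} \Bigr),
\qquad
J_{\pm}(x) = \frac{1}{L} \sum_{n} \ee^{\pm 2\pi \ii n x/L} J^{\pm}_{n}.
\end{equation}

Let $N \geq 1$ be the self-adjoint closure of $1 + L^{+}_{0} + L^{-}_{0}$, and let $\cD$ be the space of vectors for which all the norms $\|\psi\|_{k} = \|N^{k} \psi\|$ ($k = 0, 1, \ldots$) are finite. In the topology of these norms, $\cD$ is complete and $\Hfin$ is dense. For real, smooth, $L$-periodic functions $\zeta_{\pm}$ and $\xi_{\pm}$, put
\begin{equation}
\label{A}
A = \sum_{r=\pm} r \intL \dd x\, \bigl[ \zeta_{r}(x) T_{r}(x) + \xi_{r}(x) J_{r}(x) \bigr].
\end{equation}
Note that $H$ and $G$ are of this form. We show in Sect.~\ref{Sec:Tools:Schrodinger} that such operators act continuously on $\cD$. With the notation $\delta_{A} = -\ii [A, \,\cdot\,]$, the relations in \eqref{modes} read, in position space,
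\begin{subequations}
\label{delta_TJ}
\begin{align}
\delta_{A} T_{r} & = \zeta_{r} T_{r}' + 2 \zeta_{r}' T_{r} + \xi_{r}' J_{r} - \frac{c}{24\pi} \zeta_{r}''', \\
\delta_{A} J_{r} & = \zeta_{r} J_{r}' + \zeta_{r}' J_{r} + \frac{\kappa}{2\pi} \xi_{r}'.
\end{align}
\end{subequations}


\subsection{Primary fields}

A field $\Phi(x^{-}, x^{+})$ is an operator-valued distribution on $\mathbb{R}^2$. That is, $\Phi(F)\psi \in \cD$ is bilinear and continuous in $(F, \psi)$, for $\psi \in \cD$ and smooth $F$ supported in any fixed compact set. The field is primary with weights $\Delta^{\pm}_{\Phi}$ and $\tau^{\pm}_{\Phi}$ if
\begin{equation}
\label{delta_Phi}
\delta_{A} \Phi
= \sum_{r=\pm} \Bigl[ \zeta_{r}(x^{-r}) \partial_{x^{-r}} + \Delta^{r}_{\Phi} \zeta_{r}'(x^{-r}) - \ii r \tau^{r}_{\Phi} \xi_{r}(x^{-r}) \Bigr] \Phi
\end{equation}
for all $A$ in \eqref{A}. This is the infinitesimal form of the definition in \cite{Moo}. Remark~\ref{Remark:Finite} explains why fields satisfying the finite form are covered too, whatever their domain.


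\section{Non-equilibrium recipe}
\label{Sec:Recipe}

Following \cite{Moo}, set
\begin{equation}
\label{fgh}
f(x) = \int_{0}^{x} \frac{v_{0}\, \dd y}{v(y)},
\quad
g(x) = \int_{0}^{x} \frac{v_{0} \beta_{0}\, \dd y}{v(y) \beta(y)},
\quad
h(x) = \int_{0}^{x} \frac{\mu(y) \beta(y) - \mu_{0} \beta_{0}}{v(y) \beta(y)}\, \dd y,
\end{equation}
where $1/v_{0}$, $1/(v_{0}\beta_{0})$, and $\mu_{0}/v_{0}$ are the averages over one period of $1/v$, $1/(v\beta)$, and $\mu/v$, respectively. Thus $f', g' > 0$, and the functions $f - \Id$, $g - \Id$, and $h$ are $L$-periodic since their derivatives have average zero. Let $G_{0}$ be the operator in \eqref{G} with the profiles replaced by the constants $v_{0}$, $\beta_{0}$, and $\mu_{0}$. [In the notation of \cite{Moo}, $G_{0} = \beta_{0}(H_{0} - \mu_{0} Q_{0})$.] The two states to be compared are
\begin{equation}
\label{states}
\langle \cdots \rangle_{\mathrm{neq}} = \frac{\Tr [ \ee^{-G} (\cdots) ]}{\Tr [ \ee^{-G} ]},
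\qquad
\langle \cdots \rangle_{0} = \frac{\Tr [ \ee^{-G_{0}} (\cdots) ]}{\Tr [ \ee^{-G_{0}} ]}.
\end{equation}
We also need the coordinates $\tx^{\pm} = \tx^{\pm}_{t}(x) = f^{-1}(f(x) \pm v_{0} t)$ and the functions
\begin{equation}
\label{pq}
p_{\pm}(x; t) = \frac{v_{0} \beta_{0}}{v(x) \beta(\tx^{\mp})},
\qquad
q_{\pm}(x; t) = \frac{\mu(\tx^{\mp}) \beta(\tx^{\mp}) - \mu_{0} \beta_{0}}{v(x) \beta(\tx^{\mp})},
\end{equation}
\begin{equation}
\label{ST}
\cS = -\frac{c v^2}{12\pi} \biggl[ \frac{v''}{v} - \frac{1}{2} \Bigl( \frac{v'}{v} \Bigr)^2 \biggr],
\qquad
\cT = -\frac{c v^2}{12\pi} \biggl[ \frac{\beta''}{\beta} - \frac{1}{2} \Bigl( \frac{\beta'}{\beta} \Bigr)^2 + \frac{v' \beta'}{v \beta} \biggr].
\end{equation}

\begin{proposition}[Moosavi \cite{Moo}]
\label{Prop:Main}
Write $\cO(x; t) = \ee^{\ii H t} \cO(x) \ee^{-\ii H t}$, where $\Phi(x) = \Phi(x, x)$ for a primary field. With $p_{\pm}$ and $q_{\pm}$ evaluated at $(x; t)$, define
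\begin{subequations}
\label{tilde}
\begin{align}
\tilde{T}_{\pm}(x; t)
& = p_{\pm}^2 T_{\pm}(g(\tx^{\mp})) + p_{\pm} q_{\pm} J_{\pm}(g(\tx^{\mp}))
+ \frac{\kappa}{4\pi} q_{\pm}^2 - \frac{\cT(\tx^{\mp}) + \cS(x)}{2 v(x)^2}, \\
\tilde{J}_{\pm}(x; t)
& = p_{\pm} J_{\pm}(g(\tx^{\mp})) + \frac{\kappa}{2\pi} q_{\pm}, \\
\tilde{\Phi}(x; t)
& = \ee^{-\ii [h(\tx^{-}) \tau^{+}_{\Phi} - h(\tx^{+}) \tau^{-}_{\Phi}]}\,
p_{+}^{\Delta^{+}_{\Phi}} p_{-}^{\Delta^{-}_{\Phi}}\, \Phi(g(\tx^{-}), g(\tx^{+})).
\label{tilde_Phi}
\end{align}
\end{subequations}
If each $\cO_{j}$ is one of $T_{\pm}$, $J_{\pm}$, or a primary field, then, for all real $t_{1}, \ldots, t_{n}$,
\begin{equation}
\label{recipe}
\langle \cO_{1}(x_{1}; t_{1}) \ldots \cO_{n}(x_{n}; t_{n}) \rangle_{\mathrm{neq}}
= \langle \tilde{\cO}_{1}(x_{1}; t_{1}) \ldots \tilde{\cO}_{n}(x_{n}; t_{n}) \rangle_{0}.
\end{equation}
By linearity, the same is true for all $\cO_{j}$ in the algebra generated by these fields.
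\end{proposition}

\begin{remark}[Meaning of the two sides]
We prove \eqref{recipe} as an identity of distributions, keeping the two arguments of each primary field independent. [In \eqref{tilde_Phi}, $\tx^{\mp}$ and $p_{\pm}$ are then evaluated at $x^{\mp}$.] The formulation in \cite{Moo} is the restriction of this identity to non-coincident points with $x_{j}^{-} = x_{j}^{+}$.

As in \cite{Moo}, the traces are understood to exist. The proof shows that the normalized operators under the two traces are unitarily equivalent, so one side exists whenever the other does. It is enough that $\Tr[N^{k} \ee^{-G_{0}}] < \infty$ for all $k$: Any product $X$ of smeared fields obeys $\|X\psi\| \leq C \|\psi\|_{k}$ for some $k$, so the trace on the r.h.s.\ converges absolutely in a joint eigenbasis of $N$ and $G_{0}$.
\end{remark}


\section{Main tools}
\label{Sec:Tools}


\subsection{The Schr\"odinger equation}
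\label{Sec:Tools:Schrodinger}

\begin{lemma}
\label{Lemma:Bound}
Let $X$ be one of $L^{\pm}$, $J^{\pm}$. There is a constant $C$ such that
\begin{equation}
\|X_{n} \psi\|_{k} \leq C (1 + |n|)^{k+2} \|\psi\|_{k+1}
\qquad (n \neq 0, \ k \geq 0, \ \psi \in \Hfin).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n \geq 1$. By \eqref{modes}, $[X_{n}, X_{-n}] \leq C n^3 N$. Thus $N\psi = E\psi$ implies
\begin{equation}
\label{up_down}
\|X_{-n} \psi\|^2 \leq \|X_{n} \psi\|^2 + C n^3 E \|\psi\|^2.
\end{equation}
Let $a(E)$ be the squared norm of $X_{n}$ on this eigenspace. Since $X_{n}$ lowers $E$ by $n$, $a(E)$ is also the squared norm of its adjoint $X_{-n}$ on the eigenspace for $E - n$. Hence $a(E) = 0$ for $E < n + 1$, and $a(E) \leq a(E - n) + C n^3 E$ otherwise. Iterating at most $E$ times gives $a(E) \leq C n^3 E^2$, so that $\|X_{\pm n} \psi\|^2 \leq 2 C n^3 E^2 \|\psi\|^2$ by \eqref{up_down}. The claim follows since different eigenspaces have orthogonal images and $E + n \leq (1 + n) E$.
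\end{proof}

For the zero modes, $0 \leq L^{\pm}_{0} \leq N$, while $J^{\pm}_{0} = [L^{\pm}_{1}, J^{\pm}_{-1}]$ costs at most two powers of $N$. They do not appear in $[N, A]$ since $[N, X_{n}] = -n X_{n}$. As the Fourier coefficients of a smooth function decay rapidly, $A$ in \eqref{A} extends to a symmetric operator on $\cD$ with
\begin{equation}
\label{A_bounds}
\|A \psi\|_{k} \leq C_{k} \|\psi\|_{k+2},
\qquad
\|[N, A] \psi\|_{k} \leq C_{k} \|\psi\|_{k+1}.
\end{equation}
Here $C_{k}$ is at most a constant times the supremum of finitely many derivatives of $\zeta_{\pm}$ and $\xi_{\pm}$, including the zeroth. In particular, \eqref{delta_TJ} holds on $\cD$ after smearing.

\begin{lemma}
\label{Lemma:Propagator}
Let $A_{s}$ be given by \eqref{A} with $\zeta_{\pm}$ and $\xi_{\pm}$ smooth in $(s, x)$, for $s$ in an interval containing $0$. Then there are unitary operators $W_{s}$ with $W_{0} = I$ and $W_{s} \cD = \cD$ such that, in the topology of $\cD$,
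\begin{equation}
\label{Schrodinger}
\partial_{s} W_{s} \psi = -\ii A_{s} W_{s} \psi
\qquad (\psi \in \cD).
\end{equation}
If $A_{s} = A$ is constant, then $A$ is essentially self-adjoint on $\cD$ and $W_{s} = \ee^{-\ii s A}$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection of $N$ onto $[1, \Lambda]$. The operators $A^{\Lambda}_{s} = P A_{s} P$ are bounded, self-adjoint, and norm continuous in $s$. Their Dyson series therefore defines a unitary propagator $W^{\Lambda}(s, u)$, which acts non-trivially only on $P\cH \subset \cD$. All constants below are independent of $\Lambda$ and uniform for $s$ and $u$ in compact sets.

By \eqref{A_bounds} and $[N^{k}, A_{s}] = \sum_{j=0}^{k-1} N^{j} [N, A_{s}] N^{k-1-j}$, the vector $\psi_{s} = W^{\Lambda}(s, u) \psi$ satisfies
\begin{equation}
\bigl| \partial_{s} \|\psi_{s}\|_{k}^2 \bigr|
= 2 \bigl| \operatorname{Im} \langle N^{k} \psi_{s}, P [N^{k}, A_{s}] P \psi_{s} \rangle \bigr|
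\leq C_{k} \|\psi_{s}\|_{k}^2.
\end{equation}
Gr\"onwall's inequality gives the first of the bounds
\begin{equation}
\label{cutoff_bounds}
\|W^{\Lambda}(s, u) \psi\|_{k} \leq C_{k} \|\psi\|_{k},
\qquad
\|(A_{s} - A^{\Lambda}_{s}) \psi\|_{k} \leq C_{k} \Lambda^{-1} \|\psi\|_{k+3}.
\end{equation}
The second follows from $A_{s} - A^{\Lambda}_{s} = (I - P) A_{s} + P A_{s} (I - P)$ and $\|(I - P) \psi\|_{k} \leq \Lambda^{-1} \|\psi\|_{k+1}$. Inserting both into Duhamel's formula,
\begin{equation}
W^{\Lambda'}(s, u) \psi - W^{\Lambda}(s, u) \psi
= -\ii \int_{u}^{s} \dd\sigma\, W^{\Lambda}(s, \sigma) \bigl( A^{\Lambda'}_{\sigma} - A^{\Lambda}_{\sigma} \bigr) W^{\Lambda'}(\sigma, u) \psi,
\end{equation}
shows that $W^{\Lambda}(s, u) \psi$ converges in $\cD$ as $\Lambda \to \infty$, locally uniformly in $s$ and $u$. The limits $W(s, u)$ and $W(u, s)$ are mutually adjoint isometries that map $\cD$ into itself. Thus $W_{s} = W(s, 0)$ is unitary and $W_{s} \cD = \cD$. By \eqref{A_bounds} and \eqref{cutoff_bounds}, the integral equation for $W^{\Lambda}(s, 0)\psi$ converges to $W_{s} \psi = \psi - \ii \int_{0}^{s} \dd\sigma\, A_{\sigma} W_{\sigma} \psi$, which is \eqref{Schrodinger}.

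For constant $A$, suppose that $A^{*} \chi = \pm \ii \chi$. Then $\langle \chi, W_{s} \psi \rangle = \ee^{\mp s} \langle \chi, \psi \rangle$ by \eqref{Schrodinger}, and boundedness for $s \in \mathbb{R}$ forces $\chi = 0$. Hence $A$ is essentially self-adjoint, and $\ee^{\ii s A} W_{s} \psi$ has zero derivative.
\end{proof}


\subsection{The Heisenberg equation}

Let $\phi_{\pm}$ and $\eta_{\pm}$ be real smooth functions with $\phi_{\pm}' > 0$ such that $\phi_{\pm} - \Id$ and $\eta_{\pm}$ are $L$-periodic. We define new fields by
\begin{subequations}
\label{moved}
\begin{align}
T_{r}^{\phi, \eta}
& = \phi_{r}'^{\,2}\, T_{r}(\phi_{r}) + \phi_{r}' \eta_{r}'\, J_{r}(\phi_{r})
+ \frac{\kappa}{4\pi} \eta_{r}'^{\,2} - \frac{c}{24\pi} \{ \phi_{r}, x \}, \\
J_{r}^{\phi, \eta}
& = \phi_{r}'\, J_{r}(\phi_{r}) + \frac{\kappa}{2\pi} \eta_{r}', \\
\Phi^{\phi, \eta}
& = M\, \Phi(\phi_{+}(x^{-}), \phi_{-}(x^{+})),
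\qquad
M = \prod_{r=\pm} \phi_{r}'(x^{-r})^{\Delta^{r}_{\Phi}}\, \ee^{-\ii r \tau^{r}_{\Phi} \eta_{r}(x^{-r})},
\end{align}
\end{subequations}
where $\{ \phi, x \} = w' - w^2/2$ with $w = \phi''/\phi'$ is the Schwarzian derivative. For $\phi_{\pm} = \Id$ and $\eta_{\pm} = 0$, these are the original fields.

\begin{lemma}
\label{Lemma:Transport}
In the setting of Lemma~\ref{Lemma:Propagator}, let $\phi_{\pm}$ and $\eta_{\pm}$ depend smoothly on $s$ and satisfy
\begin{equation}
\label{path}
\partial_{s} \phi_{r} = \zeta_{r} \circ \phi_{r},
\qquad
\partial_{s} \eta_{r} = \xi_{r} \circ \phi_{r},
\end{equation}
with arbitrary initial values. If $\cO^{(s)}$ denotes any of the corresponding fields in \eqref{moved}, then $W_{s} \cO^{(0)} W_{s}^{-1} = \cO^{(s)}$ on $\cD$.
\end{lemma}

\begin{proof}
We omit the index $r$. By \eqref{path}, $\partial_{s} \log \phi' = \zeta'(\phi)$ and $\partial_{s} \eta' = \xi'(\phi) \phi'$. The first of these gives $\partial_{s} w = \zeta''(\phi) \phi'$, and hence
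\begin{equation}
\partial_{s} \{ \phi, x \} = [\zeta''(\phi) \phi']' - \zeta''(\phi) \phi'' = \zeta'''(\phi) \phi'^{\,2}.
\end{equation}
Differentiating \eqref{moved}, we therefore obtain
\begin{align*}
\partial_{s} T^{(s)}
& = \phi'^{\,2} \Bigl[ \zeta T' + 2 \zeta' T + \xi' J - \frac{c}{24\pi} \zeta''' \Bigr](\phi)
+ \phi' \eta' \Bigl[ \zeta J' + \zeta' J + \frac{\kappa}{2\pi} \xi' \Bigr](\phi), \\
\partial_{s} J^{(s)}
& = \phi' \Bigl[ \zeta J' + \zeta' J + \frac{\kappa}{2\pi} \xi' \Bigr](\phi).
\end{align*}
The brackets are the commutators in \eqref{delta_TJ}. Likewise, $\partial_{s} \Phi^{(s)}$ is $M$ times the r.h.s.\ of \eqref{delta_Phi} evaluated at $(\phi_{+}(x^{-}), \phi_{-}(x^{+}))$. Thus $\partial_{s} \cO^{(s)} = -\ii [A_{s}, \cO^{(s)}]$ in all three cases.

After smearing and a change of variables, $\cO^{(s)}$ is a sum of a scalar and of original fields whose test functions depend smoothly on $s$. The product rule therefore applies, and for $\chi, \psi \in \cD$,
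\begin{equation}
\partial_{s} \langle W_{s} \chi, \cO^{(s)} W_{s} \psi \rangle
= \bigl\langle W_{s} \chi, \bigl( \partial_{s} \cO^{(s)} + \ii [A_{s}, \cO^{(s)}] \bigr) W_{s} \psi \bigr\rangle = 0.
\end{equation}
This proves the claim.
\end{proof}


\subsection{Proof of Proposition~\ref{Prop:Main}}

Differentiating $f(\tx^{\pm}) = f(x) \pm v_{0} t$ gives
\begin{equation}
\label{tx}
\partial_{t} \tx^{\pm} = \pm v(\tx^{\pm}),
\qquad
\partial_{x} \tx^{\pm} = v(\tx^{\pm})/v(x).
\end{equation}
Thus $\phi_{r} = \tx^{-r}_{s}$ and $\eta_{r} = 0$ solve \eqref{path} with $\zeta_{r} = -r v$ and $\xi_{r} = 0$, for which $A_{s} = -H$ and $W_{t} = \ee^{\ii H t}$. By Lemma~\ref{Lemma:Transport}, $\cO(\,\cdot\,; t)$ is the field in \eqref{moved} with $\phi_{r} = \tx^{-r}_{t}$ and $\eta_{r} = 0$.

We continue from there along a straight line. For $0 \leq s \leq 1$, the map $g_{s} = (1 - s) \Id + s g$ has positive derivative, and $g_{s} - \Id$ is periodic. The functions
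\begin{equation}
\label{line}
\phi_{r} = g_{s} \circ \tx^{-r}_{t},
\qquad
\eta_{r} = s\, h \circ \tx^{-r}_{t}
\end{equation}
solve \eqref{path} with the smooth periodic functions $\zeta_{r} = (g - \Id) \circ g_{s}^{-1}$ and $\xi_{r} = h \circ g_{s}^{-1}$. These do not depend on $t$. Lemma~\ref{Lemma:Transport} thus gives a single unitary operator $W = W_{1}$ such that, for all fields and all times,
\begin{equation}
\label{WOW}
W \cO(\,\cdot\,; t) W^{-1} = \cO^{\phi, \eta},
\qquad
\phi_{r} = g \circ \tx^{-r}_{t},
\quad
\eta_{r} = h \circ \tx^{-r}_{t}.
\end{equation}

The r.h.s.\ is $\tilde{\cO}(\,\cdot\,; t)$. Indeed, \eqref{fgh} and \eqref{tx} give $\phi_{r}' = p_{r}$ and $\eta_{r}' = q_{r}$. With $b = v \beta'/\beta$, they also give $\phi_{r}''/\phi_{r}' = -[v'(x) + b(\tx^{-r})]/v(x)$, so that
\begin{equation}
v(x)^2 \{ \phi_{r}, x \}
= - \bigl[ v v'' - \tfrac{1}{2} v'^{\,2} \bigr](x) - \bigl[ v b' + \tfrac{1}{2} b^2 \bigr](\tx^{-r}).
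\end{equation}
Multiplied by $c/12\pi$, this equals $\cS(x) + \cT(\tx^{-r})$ by \eqref{ST}. Hence \eqref{moved} becomes \eqref{tilde}.

Finally, apply \eqref{WOW} at $t = 0$ to \eqref{G}. Since $v \beta g' = v_{0} \beta_{0}$ and $v \beta h' - \beta \mu = -\beta_{0} \mu_{0}$,
\begin{equation}
W G W^{-1}
= \sum_{r=\pm} \intL \dd x\, g'(x) \beta_{0} \bigl[ v_{0} T_{r}(g(x)) - \mu_{0} J_{r}(g(x)) \bigr] + C
= G_{0} + C
\end{equation}
on $\cD$, for a real constant $C$. Both $G$ and $G_{0}$ are essentially self-adjoint on $\cD$ by Lemma~\ref{Lemma:Propagator}, so $W \ee^{-G} W^{-1} = \ee^{-C} \ee^{-G_{0}}$. Conjugating by $W$ under the traces that define $\langle \cdots \rangle_{\mathrm{neq}}$ and canceling $\ee^{-C}$ yields \eqref{recipe}. \qed

\begin{remark}[Primary fields defined by finite transformations]
\label{Remark:Finite}
In \cite{Moo}, $\Phi$ is called primary if $R(\phi, \eta) \Phi R(\phi, \eta)^{-1} = \Phi^{\phi, \eta}$, where $R(\phi, \eta) = U(\phi_{+}, \phi_{-}) V(\eta_{+}, \eta_{-})$. That definition presupposes a projective unitary representation $R$ generated by $T_{\pm}$ and $J_{\pm}$. In other words, along a path satisfying \eqref{path}, and up to a phase,
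\[
R_{s+\varepsilon} R_{s}^{-1} \psi = \psi - \ii \varepsilon A_{s} \psi + o(\varepsilon)
\qquad (\psi \in \cD).
\]
By \eqref{Schrodinger}, $|\langle R_{s} \chi, W_{s} \psi \rangle|$ then has zero derivative. For a path starting at the identity, it equals $|\langle \chi, \psi \rangle|$ for all $\chi, \psi \in \cD$, so $R_{s}^{-1} W_{s}$ is a phase. Hence $\ee^{\ii H t}$ and $W$ [take $t = 0$ in \eqref{line}] agree up to phases with the corresponding operators $R$. For such a field, \eqref{WOW} thus holds by definition, with no need for $\Phi$ to act on $\cD$, and the rest of the proof is unchanged.
\end{remark}


\section{Concluding remarks}
\label{Sec:Conclusion}

We derived the non-equilibrium recipe of \cite{Moo} from the commutation relations by following the fields along one explicit path. Positivity of the energy entered only through Lemma~\ref{Lemma:Bound}, and the quantum anomaly was accounted for by the single identity $\partial_{s} \{ \phi, x \} = \zeta'''(\phi) \phi'^{\,2}$. The argument does not show that the operators obtained from different paths form a projective representation. That is the additional content of the integration theorems, and the recipe does not depend on it.

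Since the lemmas treat the two chiralities independently, the same proof applies when right- and left-movers have different profiles, as in the more general states of \cite{GLM}: One uses a separate triple $f$, $g$, $h$ for each value of $r$.


\end{document}
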